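\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsthm,mathtools}

\newtheorem{thm}{Theorem}[section]
\newtheorem{conj}[thm]{Conjecture}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{fact}[thm]{Fact}
\newtheorem{cla}[thm]{Claim}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\ML}{\operatorname{ML}}

\title{Missing Speeds and Lonely Runners}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Write $\|x\|$ for the distance from $x$ to the nearest integer. The lonely runner conjecture asserts that positive integers $v_1<\dots<v_n$ always admit a real $t$ with $\|v_it\|\ge 1/(n+1)$ for every $i$. We prove this for large $n$ when $v_n\le 2.002n$. The largest explicit range previously known to us is $v_n\le 2.00005(n+1)$.

The proof rests on two injections, which send the small integers that are not speeds to the large integers that are. They also settle the conjecture, for every $n$, with speeds up to nearly $3n$ if a single prime in a certain interval is not a speed, and with speeds up to about $9n/4$ if the small even numbers are speeds. With no such hypothesis, they give the distance $(5-o(1))/(3n+v_n)$ for $2n\le v_n\le 27n/11$.
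\end{abstract}

\section{Introduction}

Several runners leave a common starting point on a circle of length 1, each at a different constant speed. The lonely runner conjecture says that if there are $n+1$ of them, then each one is at some moment at distance at least $1/(n+1)$ from all the others. The problem comes from work of Wills \cite{wills} and Cusick \cite{cusick}, and the description with runners is Goddyn's \cite{bienia}. As usual, we hold one runner still and give the others positive integer speeds. Let $\|x\|$ be the distance from $x$ to the nearest integer, and for $V=\{v_1<\dots<v_n\}$ put
\[
\ML(V)=\max_{t\in\R}\ \min_{v\in V}\|vt\| .
\]

\begin{conj}[Lonely Runner Conjecture]
Every set $V$ of $n$ positive integers satisfies
\begin{equation}\label{lrc}
\ML(V)\ge 1/(n+1).
\end{equation}
\end{conj}

\begin{defi}
The set $V$ is a {\bf tight instance} if equality holds in \eqref{lrc}, and a {\bf loose instance} if the inequality is strict.
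\end{defi}

\noindent
The set $[n]=\{1,\dots,n\}$ and its dilates are tight. Goddyn and Wong \cite{gw} found further tight instances by replacing certain elements of $[n]$ with multiples.

Tao \cite{tao} proved \eqref{lrc} for $v_n\le1.2n$ and proposed $v_n\le 2n$ as the next case to consider. Bohman and Peng \cite{bp} showed that for large $n$ an instance is loose whenever $n<v_n\le 2n-\exp(C(\log\log n)^2)$, and Pomerance \cite{pom} reduced the subtracted term to $O((\log n)^2)$. Recently Peng \cite{peng} and Dumitru and Nacu \cite{dn} proved \eqref{lrc} for large $n$ and $v_n\le(2+\epsilon)n$, with an unspecified absolute constant $\epsilon>0$. Peng also reports a concurrent proof with explicit constants by Wu and Q.~Peng, and a later announcement by Ren covering all $n$ and $v_n\le 2.00005(n+1)$. We know these last two works only from \cite[Section 1.1]{peng}, which does not quote the constants of the first. For large $n$, our main result goes forty times as far beyond $2n$ as Ren's.

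\begin{thm}\label{main}
Let $n$ be sufficiently large. If $v_n\le 2.002n$, then $V$ satisfies \eqref{lrc}. If moreover $v_n\ge 2n+2$, then $V$ is a loose instance.
\end{thm}

\noindent
The second assertion shows that \cite[Theorem 1.2]{peng} applies to every tight instance with $v_n\le2.002n$. For large $n$, such an instance is therefore $2[n]$, or $([n]\setminus R)\cup 2R$ for some $R\subseteq [n]\cap(2n/3,n]$.

One would like to have \eqref{lrc} for $v_n\le Cn$, with $C$ arbitrary and $n$ large in terms of $C$. We fall well short of this, and do not obtain it even for $C=9/4$.

The main tool is a direct count. Suppose that $V$ is a counterexample. We try to assign a different speed above $n+1$ to each integer in $[n+1]$ that is not a speed. If this succeeds then $|V|\ge n+1$, a contradiction. We give two such assignments, one using a modulus above $2n+2$ and the other a modulus below it. They work far outside the range of Theorem~\ref{main}, and for all $n$.

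\begin{thm}\label{alln}
For every $n$, each of the following conditions implies \eqref{lrc}.
\begin{enumerate}
\item[(a)] Some prime $g$ with $n+1+\frac13\max(v_n,2n+2)<g<2n+2$ is not in $V$.
\item[(b)] There is a prime $q$ with $\max(v_n,2n+2)<q\le\frac94(n+1)$ such that $V$ contains every positive even integer up to $q-2n-2$.
\end{enumerate}
\end{thm}

\noindent
Without either hypothesis we still come close to the conjectured distance.

\begin{thm}\label{approx}
Let $\delta>0$ and let $n$ be sufficiently large in terms of $\delta$. If $2n\le v_n\le 27n/11$, then
\[
\ML(V)>\frac{5}{3n+v_n+\delta n}.
\]
\end{thm}

\noindent
For example, speeds up to $9n/4$ allow the distance $(20/21-o(1))/n$.

Section 2 constructs the two assignments. Section 3 combines them with a sieve to prove Theorem~\ref{main}. Theorems~\ref{alln} and~\ref{approx} are deduced in Section 4.

\section{The central results}

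In this section $N\ge2$ and $B\ge 2N$ are real numbers, and $V\subseteq[1,B]$ is a nonempty set of integers with $\ML(V)\le 1/N$. The elements of $V$ are \emph{speeds}, and all other positive integers are \emph{holes}. Let $X$ be the set of holes less than $N$, and let $Y$ be the set of speeds that are at least $N$. Then
\begin{equation}\label{count}
|V|=\lceil N\rceil-1+|Y|-|X| .
\end{equation}

\begin{thm}\label{upper}
Let $q>\max V$ be a prime with $2N\le q\le 9N/4$, and let $S$ be the set of even holes that are at most $q-2N$. There is an injection $f:X\setminus S\to Y$ such that:
\begin{enumerate}
\item every value of $f$ is less than $2N$;
\item if $w<N$ is an even speed and $q-w/2$ is a speed, then $q-w$ is not a value of $f$.
\end{enumerate}
\end{thm}

\begin{defi}
An odd integer $g<2N$ is {\bf admissible} if
\[
g>N+B/3\qquad\text{or}\qquad (N+B)/2<g<3N-2B/3 .
\]
\end{defi}

\begin{thm}\label{lower}
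Let $g$ be an admissible hole, and let $X_g$ be the set of elements of $X$ coprime to $g$. There is an injection $f:X_g\to Y$, with values coprime to $g$, such that:
\begin{enumerate}
\item no integer $v\equiv g\pmod 4$ with $g<v<2N$ is a value of $f$;
\item if $X_g$ contains an even number less than $2N-g$, then $f$ is not surjective.
\end{enumerate}
\end{thm}

\begin{rem}
The idea behind Theorem~\ref{upper} is that doubling modulo $q$ takes a pair of holes $\{z,q-z\}$ to a pair of speeds. This appears, with error terms and for $q$ close to $2N$, in \cite[Lemma 2.3]{peng} and \cite[Lemma 3.2]{dn}. Both papers also work modulo a hole $g<2N$, as does \cite{bp}. For prime $g$, simply counting residues gives $|V|\ge(g-1)/2$. Theorem~\ref{lower} raises this to $\lceil N\rceil-1$, and to our knowledge it is new.
\end{rem}

We use the hypothesis $\ML(V)\le1/N$ only through the next two lemmas. The first is essentially \cite[Fact 1.4]{peng}. The second uses the perturbation of rational times from \cite[Section 5]{tao}.

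\begin{lem}\label{mod}
Let $k$ and $Q$ be positive integers with $Q<kN$, and let $a$ be coprime to $Q$. Then some speed is congruent modulo $Q$ to $ja$ for an integer $j$ with $|j|<k$. In particular, every positive integer less than $N$ divides a speed.
\end{lem}

\begin{proof}
Let $ab\equiv1\pmod Q$. Some speed $v$ has $\|vb/Q\|\le 1/N<k/Q$, so $vb\equiv j\pmod Q$ with $|j|<k$. The last statement is the case $k=1$.
\end{proof}

\begin{lem}\label{double}
If $z$ is a positive integer less than $N-B/3$, then $z$ or $2z$ is a speed. Consequently, if $d$ is a positive integer and $0\le L\le 2(N-B/3)$, then at least $L/(3d)-O(\log N)$ multiples of $d$ in $[1,L]$ are speeds.
\end{lem}

\begin{proof}
Suppose $z$ and $2z$ are holes. Since $B<3(N-z)$, we can choose $\sigma$ with
\[
\frac1{3zN}<\sigma<\frac1B\left(\frac1z-\frac1N\right).
\]
Put $t=1/z+\sigma$ and let $v$ be a speed. If $z\nmid v$, then $\|vt\|\ge 1/z-v\sigma>1/N$. If $z\mid v$, then $v\ge3z$, so $1/N<v\sigma<1-1/N$ and again $\|vt\|>1/N$. This contradicts $\ML(V)\le 1/N$.

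For the second statement, take the pairs $\{dj,2dj\}$ in which $j<L/(2d)$ and the exponent of $2$ in $j$ is even. They are disjoint, each contains a speed, and there are $L/(3d)+O(\log N)$ of them.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{upper}]
We begin with three observations. Recall that every speed is less than $q$.

\medskip\noindent
{\bf (i)} \emph{If $q/3<z<q/2$, then one of $z$, $q-z$, $q-2z$ is a speed.}

Apply Lemma~\ref{mod} with $k=4$, $a=q$ and $Q=2q-z<5q/3<4N$. The least positive residues of $0,a,2a,3a,-a,-2a,-3a$ are
\[
Q,\quad q,\quad z,\quad q+z,\quad q-z,\quad 2q-2z,\quad q-2z .
\]
The only positive integers below $q$ in these classes are $z$, $q-z$ and $q-2z$.

\medskip\noindent
{\bf (ii)} \emph{If $z<N$ and both $z$ and $q-z$ are holes, then $2z$ is a speed.}

If $3z\ge q$, this holds because $z$ divides a speed. Otherwise apply Lemma~\ref{mod} with $k=3$, $a=z$ and $Q=q+z<4q/3\le 3N$. The positive integers below $q$ in the resulting classes are $z$, $2z$ and $q-z$.

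\medskip\noindent
{\bf (iii)} \emph{If $q-2N<z<N$ and both $z$ and $q-z$ are holes, then $q-2z$ is a speed.}

If $3z>q$, use (i). Otherwise apply Lemma~\ref{mod} with $k=2$, $a=z$ and $Q=q-z<2N$. Since $2q-3z\ge q$, the positive integers below $q$ in the resulting classes are $z$, $q-2z$ and $q-z$.

\medskip
Now define $f(z)$ for $z\in X\setminus S$ by three rules.
\begin{itemize}
\item Rule A: $z>q-2N$ and $q-z$ is a speed. Put $f(z)=q-z$, which lies in $(q-N,2N)$.
\item Rule B: $z>q-2N$ and $q-z$ is a hole. By (ii) and (iii), both $2z$ and $q-2z$ are speeds. Let $f(z)$ be the larger. It lies in $(q/2,2N)$.
\item Rule C: $z\le q-2N$. Then $z$ is odd and less than $q/3$. By (i), applied to $(q-z)/2$, one of $(q\pm z)/2$ is a speed. Let $f(z)$ be this speed, taking the smaller if both are speeds. It lies in $[N,q-N]$.
\end{itemize}
All values lie in $Y$ and are less than $2N$. Within each rule the pair $\{f(z),q-f(z)\}$ determines $z$; in Rule B this is because its even member is $2z$. Rules A and C have disjoint ranges. If $v$ is a value of Rule B, then $q-v$ is a speed smaller than $v$, and this never happens for Rules A and C. So $f$ is injective.

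Finally, let $w$ be as in property 2. The number $q-w$ exceeds $q-N$, so it does not arise from Rule C. It does not arise from Rule A, because $w$ is a speed. It is odd, so it could arise from Rule B only with $z=w/2$, and this is excluded because $q-w/2$ is a speed.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{lower}]
Put $h=2N-g$. We first note that
\begin{equation}\label{range}
2g-N>B\qquad\text{and}\qquad h<g-N<g/2 .
\end{equation}
The first inequality is immediate for the second type of admissible $g$. For the first type we have $B<3N$, so $2g-N>N+2B/3>B$. The other inequalities now follow from $B\ge2N$ and $g<2N$. In particular $2g>B$, so $g$ divides no speed.

Call $z\in X_g$ \emph{small} if $z<h$, \emph{medium} if $h\le z\le g-N$, and \emph{large} if $z>g-N$.

\medskip\noindent
{\bf Large holes.} We claim that $2z$ is a speed, and we put $f(z)=2z$. If $z>B/3$, the claim holds because $z$ divides a speed. Otherwise $g$ is of the second type, so $Q=g+2z<3N$. Apply Lemma~\ref{mod} with this modulus, $k=3$ and $a=z$. Since $g+z>2g-N>B$, the only candidates for the speed are $z$, $2z$ and $g$. This proves the claim. Note that $N<g-h<f(z)<g+h$.

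\medskip\noindent
{\bf Medium holes.} Lemma~\ref{mod} with $k=2$, $a=z$ and $Q=g$ gives a speed congruent to $\pm z$ modulo $g$. Let $f(z)$ be such a speed. It is not $z$, so it is at least $g-z\ge N$.

\medskip\noindent
{\bf Small holes.} Here we find a speed on each side of $g$.

\begin{cla}\label{sides}
For each small hole $z$ and each sign there is a speed $s_\pm(z)$ such that either $s_\pm(z)=g\pm z$, or else $s_\pm(z)=g\pm2z$ and $2z$ is a speed less than $g-N$.
\end{cla}

\begin{proof}[Proof of Claim]
Lemma~\ref{mod} with $k=2$, $a=z$ and $Q=g+z<2N$ shows that $g+z$ or $g+2z$ is a speed.

Suppose that $2z<g-N$. Then $z<N-B/3$. This follows from $z<h$ if $g$ is of the first type, and from $2z<g-N$ if it is of the second. So $2z$ is a speed by Lemma~\ref{double}. Also $3z<h+g-N=N$, so $2g-3z>B$ by \eqref{range}. Lemma~\ref{mod} with $k=2$, $a=z$ and $Q=g-z$ now shows that $g-z$ or $g-2z$ is a speed.

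Suppose instead that $2z\ge g-N$. Then $g+2z>B$, so $g+z$ is a speed. From $2h>g-N$ we get $g<5N/3$, and hence $Q=2g-z\le(3g+N)/2<3N$. Apply Lemma~\ref{mod} with this modulus, $k=3$ and $a=g$. The least positive residues are $Q$, $g$, $g-z$, $z$ and $2g-2z$. Since
\[
Q>2g-2z>4g-4N>2B-2N\ge B,
\]
the speed must be $g-z$.
\end{proof}

Both $s_+(z)$ and $s_-(z)$ lie in $Y$. If $z$ is even, put $f(z)=s_-(z)$. If $z$ is odd, apply Lemma~\ref{mod} with $k=2$, $a=(g-z)/2$ and $Q=g$. Since $g+a>2g-N>B$, one of $(g\pm z)/2$ is a speed. Choose such a sign, and put $f(z)=s_\pm(z)$ with the same sign.

\medskip
Every value $f(z)$ is congruent to $\pm z$ or $\pm2z$ modulo $g$, so it is coprime to $g$. To see that $f$ is injective, let the \emph{label} of an integer be its distance to the nearest multiple of $g$. If $z$ is small or medium, the label of $f(z)$ is either the hole $z$ or the speed $2z$. In both cases the label determines $z$. The values at large holes are distinct even numbers with labels less than $h$. The only other even values with such labels are those of the form $g\pm z$ with $z$ small and odd. By our choice of sign, half of such a value is a speed, so it is not the value at a large hole.

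For property 1, let $v=g+w$ with $0<w<h$ and $4\mid w$. Then $v$ is odd and has label $w$, so it can only be the value at a small hole $z\in\{w,w/2\}$. Such a $z$ is even, and therefore $f(z)<g$.

For property 2, let $z$ be a small even hole. The speed $s_+(z)$ is odd, and its label shows that it can only be the value at $z$. But $f(z)=s_-(z)$.
\end{proof}

\section{The lonely runner with speeds up to $2.002n$}

We now prove Theorem~\ref{main}. Let $n$ be large, and suppose that $v_n\le2.002n$ and that $V$ is not loose. If $V$ is tight, put $N=n+1$. If $V$ violates \eqref{lrc}, choose $N\in(n+1,n+2)$ with $\ML(V)\le 1/N$. Put $B=2.002N$. Section 2 applies, and \eqref{count} gives $|Y|=|X|$ in the first case and $|Y|=|X|-1$ in the second. In both cases
\begin{equation}\label{YX}
|Y|\le|X| .
\end{equation}

\begin{lem}\label{evens}
Every positive even integer up to $0.0025N$ is a speed.
\end{lem}

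\noindent
We first deduce the theorem from this lemma.

\begin{proof}[Proof of Theorem~\ref{main}]
Let $q$ be the least prime above $B$, so that $q=(2.002+o(1))N$. By Lemma~\ref{evens}, the set $S$ in Theorem~\ref{upper} is empty. Hence $X$ injects into $Y\cap[N,2N)$. By \eqref{YX} we must have $|Y|=|X|$, and $Y$ has no element as large as $2N$. So $V$ is tight and $v_n<2n+2$.
\end{proof}

The plan for Lemma~\ref{evens} is as follows. By Theorem~\ref{lower}, one small even hole forces many primes to be speeds. Repeated use of the same theorem then forces a positive proportion of the odd numbers below $2N$ to be speeds. These give more unused speeds in Theorem~\ref{upper} than \eqref{YX} allows. The last step is modelled on the sieve in \cite[Proposition 3.1]{dn}.

The letters $p$ and $p'$ denote primes. An integer is \emph{$y$-rough} if it has no prime factor $p\le y$. Write
\[
\xi(m)=\sum_{p\mid m}\frac1p,\qquad \rho(y)=\prod_{2<p\le y}\left(1-\frac1p\right),\qquad \theta(y)=\sum_{p\le y}\log p .
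\]
We need one fact and two further lemmas.

\begin{fact}[Rosser and Schoenfeld \cite{rs}]\label{rsfact}
For $y\ge41$ we have
\[
y(1-1/\log y)<\theta(y)<1.01624y .
\]
Also, with $\gamma$ denoting Euler's constant,
\[
\rho(y)>\frac{2e^{-\gamma}}{\log y}\left(1-\frac{c}{\log^2y}\right),
\]
where we may take $c=1$ for $y\ge2$ and $c=1/2$ for $y\ge285$.
\end{fact}

\noindent
In particular,
\begin{equation}\label{rho}
\rho(200)>0.2043,\qquad \rho(450)>0.1808,\qquad \rho(y)>\frac{1.105}{\log y}\quad(y\ge285).
\end{equation}

\begin{lem}\label{pivot}
If $g$ is an admissible hole, then the number of speeds $v\equiv g\pmod4$ with $g<v<2N$ is at most $0.446\,\xi(g)N+O(\log^2N)$.
\end{lem}

\begin{proof}
Take the injection of Theorem~\ref{lower}, and extend it by sending each $z\in X\setminus X_g$ with $z>B/3$ to $2z$. This number is a speed by Lemma~\ref{mod}, and it exceeds $N$. The new values are even and not coprime to $g$. So the extended map is injective and misses all the speeds being counted. By \eqref{YX}, their number is at most the number of holes $z\le B/3$ that are not coprime to $g$.

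For each $p\mid g$, Lemma~\ref{double} with $d=p$ and $L=2(N-B/3)\le B/3$ shows that the number of such holes divisible by $p$ is at most
\[
\frac{B}{3p}-\frac{2(N-B/3)}{3p}+O(\log N)\le\frac{0.446N}{p}+O(\log N).
\]
Now sum over the $O(\log N)$ prime factors of $g$.
\end{proof}

\begin{lem}\label{sieve}
Let $y\ge200$ and $A,E\ge0$, and let $\mathcal A$ be a set of $y$-rough integers in $[1,2N]$. Suppose that for any two distinct primes $p,p'>y$, at most $\frac{A}{(p-1)(p'-1)}+E$ elements of $\mathcal A$ are divisible by $pp'$. Then at most $0.027A+O(Ey^2\log^2N)$ elements $m\in\mathcal A$ have $\xi(m)\ge2/y$.
\end{lem}

\begin{proof}
Partial summation and Fact~\ref{rsfact} give
\[
\sum_{p>y}\frac1{p^2}\le\frac1{\log y}\left(2\int_y^\infty\frac{\theta(s)}{s^3}\,ds-\frac{\theta(y)}{y^2}\right)\le\frac{1.03248+1/\log y}{y\log y}<\frac{0.2306}{y}.
\]
Hence $\sum_{p>y}\frac1{p(p-1)}<0.232/y$. If $m$ is $y$-rough and $\xi(m)\ge2/y$, then, summing over ordered pairs,
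\[
\sum_{\substack{p\ne p'\\ pp'\mid m}}\frac1{pp'}\ge\xi(m)^2-\frac{\xi(m)}y\ge\frac2{y^2}.
\]
The sum of the left side over all $m\in\mathcal A$ is at most $A(0.232/y)^2+O(E\log^2N)$. Since $0.232^2/2<0.027$, the lemma follows.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{evens}]
Suppose that $u\le0.0025N$ is an even hole.

\medskip\noindent
{\bf Step 1: primes are speeds.}
Let $g$ be a prime in $(1.997N,1.9975N)$. Then $g$ is admissible, $X_g=X$, and $u<2N-g$. If $g$ were a hole, property 2 of Theorem~\ref{lower} would give $|Y|>|X|$, contrary to \eqref{YX}. So all these primes are speeds. By the prime number theorem for arithmetic progressions, there is an absolute constant $K$ such that each odd class modulo 4 contains at least $N/(K\log N)$ of them.

\medskip\noindent
{\bf Step 2: numbers with small $\xi$ are speeds.}
For $y\ge200$ put
\[
T(y)=\left(1.997-\frac{3.4\log(4y)}{y}\right)N .
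\]
This function is increasing, with $T(200)>1.883N$ and $T(450)>1.94N$. Consider two statements.
\begin{itemize}
\item[$(\mathrm P_y)$] Each odd class modulo 4 contains at least $0.9N/y$ speeds in $(T(y),2N)$.
\item[$(\mathrm Q_y)$] Every admissible $g\le T(y)$ with $\xi(g)<2/y$ is a speed.
\end{itemize}
Step 1 gives $(\mathrm P_y)$ for $y\ge K\log N$. For $200\le y\le 2K\log N$, Lemma~\ref{pivot} shows that $(\mathrm P_y)$ implies $(\mathrm Q_y)$, because $0.892N/y+O(\log^2N)<0.9N/y$.

Let $200\le y\le K\log N$ and assume $(\mathrm P_{2y})$, so that $(\mathrm Q_{2y})$ also holds. The interval $(T(y),T(2y)]$ has length $L=1.7N\log(2y)/y$, and all its odd integers are admissible. Fix an odd class modulo 4. Let $\mathcal A$ be the set of $2y$-rough integers in this interval and class, and put $A=\rho(2y)L/4$. By inclusion--exclusion, $\mathcal A$ has $A$ elements, of which $A/(pp')$ are divisible by $pp'$ for any distinct $p,p'>2y$, in each case up to an error $O(2^{\pi(2y)})=N^{o(1)}$. Lemma~\ref{sieve}, with $2y$ in place of $y$, and $(\mathrm Q_{2y})$ now show that $\mathcal A$ contains at least $0.97A$ speeds. By \eqref{rho},
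\[
0.97A\ge\frac{0.97\cdot1.105\cdot1.7}{4}\cdot\frac Ny>\frac{0.45N}y .
\]
Adding the $0.45N/y$ speeds given by $(\mathrm P_{2y})$, we obtain $(\mathrm P_y)$.

By downward induction $(\mathrm P_y)$ holds for every $y\ge200$. In particular, $(\mathrm Q_{200})$ and $(\mathrm Q_{450})$ hold.

\medskip\noindent
{\bf Step 3: too many speeds are unused.}
Let $P$ be the product of the odd primes up to 450. By the prime number theorem for arithmetic progressions, there is a set $\mathcal Q$ consisting of one prime from each reduced class modulo $P$, with $B<q\le B+o(N)$ for all $q\in\mathcal Q$.

Let $W$ be the set of multiples of 4 in $(N/8,N/4]\setminus[0.1673N,0.1684N]$. Then $|W|=0.030975N+O(1)$. By Lemma~\ref{double}, for each $w\in W$ we can choose a speed $w^*\in\{w,2w\}$. These speeds are distinct and do not depend on $q$. For $q\in\mathcal Q$ we have
\[
1.75N<q-w^*/2<T(450),\qquad 1.502N<q-w^*<T(200).
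\]
Both numbers are odd. Both are admissible, since the interval removed from $W$ keeps $q-w^*$ out of $[3N-2B/3,\,N+B/3]$.

Say that an even number $x$ is \emph{sifted for $q$} if $q-x/2$ is $450$-rough and $q-x$ is $200$-rough. For $w\in W$, the proportion of $q\in\mathcal Q$ for which $w^*$ is sifted equals
\[
\prod_{\substack{2<p\le200\\ p\nmid w}}\frac{p-3}{p-1}\ \prod_{\substack{200<p\le450\\ p\nmid w}}\frac{p-2}{p-1},
\]
whichever choice of $w^*$ was made. This expression has period $P$ in $w$, and its mean is
\[
\Pi=\prod_{2<p\le200}\left(1-\frac2p\right)\prod_{200<p\le450}\left(1-\frac1p\right)>0.66\,\rho(200)\rho(450)>0.0243 .
\]
Here we used \eqref{rho} and the value $\prod_{p>2}(1-(p-1)^{-2})=0.6601\ldots$ of the twin prime constant. We can therefore fix $q\in\mathcal Q$ for which at least $\Pi|W|-O(1)$ of the numbers $w^*$ are sifted.

Discard every $w$ for which some $x\in\{w,2w\}$ is sifted and has
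\[
\xi(q-x/2)\ge2/450\qquad\text{or}\qquad\xi(q-x)\ge2/200 .
\]
There are four cases, according to the choice of $x$ and of the inequality. In each we apply Lemma~\ref{sieve} to the corresponding numbers $q-x/2$ or $q-x$, with $y=450$ or $y=200$ respectively, $A=\Pi|W|$ and $E=O(1)$. Its hypothesis follows from the Chinese remainder theorem. Indeed, requiring divisibility by $p$ multiplies the density of the sifted $x$ by $1/p$ if $p>450$. For $q-x$ and $200<p\le450$, it multiplies the density by $1/(p-1)$. So we discard at most $0.108\,\Pi|W|+o(N)$ values of $w$.

The number of remaining $w$ with $w^*$ sifted is at least
\[
0.892\cdot0.0243\cdot0.030975N-o(N)>0.00067N .
\]
For each of them, $q-w^*/2$ and $q-w^*$ are speeds by $(\mathrm Q_{450})$ and $(\mathrm Q_{200})$. By property 2 of Theorem~\ref{upper}, the speed $q-w^*$ is an element of $Y$ that is not a value of $f$. Hence $|Y|>|X|-|S|+0.00067N$. On the other hand, Lemma~\ref{double} with $d=2$ and $L=q-2N$ gives
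\[
|S|\le\frac{q-2N}{3}+O(\log N)=\left(\frac{0.002}3+o(1)\right)N<0.00067N .
\]
Thus $|Y|>|X|$, contrary to \eqref{YX}.
\end{proof}

\section{The lonely runner with faster runners}

It remains to prove Theorems~\ref{alln} and~\ref{approx}. Neither needs the sieve.

\begin{proof}[Proof of Theorem~\ref{alln}]
Suppose $V$ violates \eqref{lrc}. Then $\ML(V)\le1/N$ for every $N>n+1$ sufficiently close to $n+1$, and \eqref{count} gives $|Y|=|X|-1$. Put $B=\max(v_n,2N)$.

In case (a), if $N$ is close enough to $n+1$, then $g$ is an admissible hole and $X_g=X$. Theorem~\ref{lower} gives $|Y|\ge|X|$. In case (b), if $N$ is close enough to $n+1$, then $2N\le q\le 9N/4$ and $S$ is empty. Theorem~\ref{upper} gives $|Y|\ge|X|$. Either way we have a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{approx}]
Put $N=(3n+v_n+\delta n)/5$ and suppose that $\ML(V)\le1/N$. Let $q$ be the least prime above $\max(v_n,2N)$, and put $B=q$. Then $q=\max(v_n,2N)+o(n)$. The hypothesis $v_n\le27n/11$ is equivalent to $v_n\le 9N/4-9\delta n/20$, so $q\le9N/4$ for large $n$. Since $v_n\ge2n$, we also have $q-2N\le3(v_n-2n)/5+o(n)$. Lemma~\ref{double} with $d=2$ and $L=q-2N$ gives
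\[
|S|\le\frac{q-2N}3+O(\log N)\le\frac{v_n-2n}5+o(n).
\]
By \eqref{count} and Theorem~\ref{upper},
\[
n=|V|\ge N-1-|S|\ge n+\delta n/5-o(n),
\]
which is false for large $n$.
\end{proof}

\begin{rem}
Up to about $9n/4$, the only obstacle to proving \eqref{lrc} by Theorem~\ref{upper} is the set $S$ of small even holes. Our bound on its size is about $(v_n-2n)/3$, while Section 3 finds only about $n/1500$ unused speeds to set against it. This comparison is the source of the constant $2.002$, which has not been fully optimized.
\end{rem}

\end{document}
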